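# Grain boundary instability of two dimensional solids on a disordered substrate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study 2D solids with dislocations on a disordered substrate, without expanding in the fugacity. We prove that an arbitrarily weak random torque, of variance $\delta$, destroys the solid at every temperature and for every pinning strength, including zero. The solid phase and melting line predicted by Coulomb gas renormalisation without pinning therefore do not exist for $\delta>0$. The instability is driven by grain boundaries and occurs by a length $\xi$ with $\ln\xi\sim(E_c^2/\delta)^{2/3}$, where $E_c$ is the core energy. A matching bound at low temperature shows that this exponent is exact.

---

Vortex lattices in superconducting films, electron crystals and adsorbed monolayers are two dimensional solids lying on imperfect substrates. Without disorder, their melting by dislocation unbinding is described by the KTHNY theory [1]. The fate of this transition under weak quenched disorder has been studied mainly by renormalisation group (RG) expansions in the dislocation fugacity.

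A random stress $\sigma$ is found to lower the melting temperature while leaving a solid phase [2,3]. Carpentier and Le Doussal [4] added pinning disorder $g$ and a random torque $\delta$, which acts on the local bond angle and is itself generated by pinning. For $g>0$ they found that melting becomes a crossover, with dislocations beyond $\xi_d\sim R_c\exp({\rm const}\sqrt{\ln R_c})$, where $R_c$ is the Larkin length. For $g=0$ they found a true solid and a true melting line when $\sigma+\delta/K^2<a^2/64\pi$, with $K$ the Young modulus and $a$ the lattice spacing. Later work completed the RG equations [5], included the freezing of dislocations [6], and confirmed the instability of pinned scalar models numerically [7]. The predicted $\xi_d$ remains infinite in the limit $g\to0$.

This Letter shows that a collective excitation, missed by the fugacity expansion, removes the solid for all $\delta>0$. Let $t=E_c/\sqrt\delta$. We prove two results.

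(i) At $g=0$, low $T$ and small $\sigma$, a sample of size $L$ is free of dislocations up to $\ln L\sim t^{4/3}$, and no further. For a square crystal the threshold is sharp and does not depend on $K$.

(ii) At *every* $T$, $\sigma$ and $g$, the frozen bond angle grows linearly with $L$ beyond $\exp(Ct^{4/3})$.

The mechanism is that of the 2D random field Ising model [8], whose exponent $4/3$ was established by Ding and Wirth [9]. The closest rigorous work is by Dario, Harel and Peled [10] on the integer-valued random field surface, which is the limit $K=\infty$ of the model below. They proved that its mean square height is at least $e^{-Ct^2}L^2$ at weak disorder, and noted that [9] keeps its ground state flat at smaller sizes. We identify this surface inside the dislocation gas, improve $t^2$ to the optimal $t^{4/3}$, and treat finite $K$, where all arrangements of dislocations compete.

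We use the vector Coulomb gas with a lattice cutoff. The sites form the torus $\mathbb Z_L^2$, with $L=2^J$. The bonds $e=(x,x+{\bf e})$ have ${\bf e}={\bf e}_1,{\bf e}_2$ for a square crystal, and also ${\bf e}_1+{\bf e}_2$ for a triangular one (in oblique coordinates). Each bond carries a Burgers vector $b(e){\bf e}$ with $b(e)$ an integer, and the total Burgers vector vanishes. There is then a unique orthogonal decomposition

$$b=\nabla\theta+\nabla^\perp\chi . \tag{1}$$

Here $\theta$ lives on sites and $\chi$ on faces, both with zero mean. On a bond, $\nabla\theta=\theta(x+{\bf e})-\theta(x)$, and $\nabla^\perp\chi$ is $\chi$ on the left minus $\chi$ on the right. Physically, $\theta$ is the bond angle produced by the dislocations and $K\chi$ is the trace of their stress [1]. At $g=0$ the phonons decouple, leaving

$$H[b]=E_c\|b\|^2+\frac K2\|\chi\|^2-(B,\chi)-(A,\theta). \tag{2}$$

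The $A_x$ and $B_f$ are independent centred Gaussians of variances $\delta$ and $\sigma K^2$. Scalar products and the norms $\|\cdot\|$, $\|\cdot\|_1$ are plain sums. We write $f^\circ$ for $f$ minus its spatial mean, an overbar for the disorder average, and $C,c$ for positive absolute constants.

On the square lattice one dislocation has $\|\theta\|^2\simeq\|\chi\|^2\simeq(\ln L)/4\pi$, in units $a=1$. Averaging $e^{-H/T}$ then gives the fugacity eigenvalue $2-[K/T-(\delta+\sigma K^2)/T^2]/8\pi$, which is that of Eq. (5a) of [4]. The triangular case differs by a numerical rescaling of the couplings.

The relevant excitation is a *grain*: a nonempty proper set $S$ of sites, with $b=\nabla1_S$. It has $\theta=1_S^\circ$ and $\chi=0$, so

$$H[\nabla1_S]=E_c|\partial S|-(A,1_S^\circ), \tag{3}$$

where $|\partial S|$ counts the boundary bonds. The wall has no long range stress field, yet the torque acts on the whole area it encloses. Large rotations are not involved. If the cutoff spacing is $\ell\gg a$, the physical misorientation is of order $a/\ell$, and $E_c$ includes the elastic energy stored below $\ell$.

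Put $\zeta=A/\sqrt\delta$ and

$$I_L=\max_S\frac{(\zeta,1_S^\circ)}{|\partial S|},\qquad s_L=\overline{I_L}. \tag{4}$$

In a planar box of side $L$, the expected maximum of $\sum_{x\in S}\zeta_x/|\partial S|$ over connected sets lies between two constant multiples of $(\ln L)^{3/4}$. This is proved in [9] and goes back to Leighton, Shor and Talagrand [11]. On the torus it gives [12], for large $L$,

$$cJ^{3/4}\le s_L\le CJ^{3/4},\qquad {\rm Prob}(|I_L-s_L|>v)\le2e^{-cv^2}. \tag{5}$$

We also use the layer decomposition of a real function, $f^\circ=\int1^\circ_{\{f>h\}}dh$ and $\|\nabla f\|_1=\int|\partial\{f>h\}|\,dh$. It yields

$$(\zeta,f^\circ)\le I_L\|\nabla f\|_1 . \tag{6}$$

We first treat the solid *without pinning*. "With high probability" means with probability tending to one as $L\to\infty$, uniformly in $t$, $T$ and $\sigma$.

**Theorem 1.** *There are absolute constants $c_0>0$ and $\kappa$, with $\kappa=1$ for the square lattice, such that the following holds. Fix $K/E_c>0$ and $0<\epsilon<1$, and suppose $T,\sigma K\le c_0\epsilon E_c/\ln L$. With high probability:*

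*(a) If $\kappa s_L\le(1-\epsilon)t$, then $H[b]\ge\frac\epsilon2E_c\|b\|_1$ for every $b$. The ground state is $b=0$, and the thermal probability of any dislocation is $O(1/L)$.*

*(b) If $s_L\ge(1+\epsilon)t$, some grain has energy at most $-\frac\epsilon2E_c|\partial S|$. The thermal probability of $b=0$ is $O(1/L)$.*

Part (b) is immediate. By (5), $I_L\ge(1+\epsilon/2)t$ with high probability, and we insert the optimal $S$ in (3).

For (a), write $N=\|b\|_1$ and $M=N+\|\chi\|^2$. We shall prove that, with high probability and for all $b$ at once,

$$(\zeta,\theta)\le\kappa I_LN+CM\sqrt J\,\ln J . \tag{7}$$

Since $I_L\sim J^{3/4}$, this says that no arrangement of dislocations gains appreciably more from the torque than a grain does.

There are at most $(6L^2)^N$ configurations with given $N$. Hence, for any nonrandom assignment of a vector $h_b$ to each $b\ne0$, a union bound gives with high probability

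$$|(\zeta,h_b)|\le C\|h_b\|\sqrt{NJ}\quad\text{for all }b\ne0. \tag{8}$$

This alone is too weak for (7), since a compact grain has $\|\theta\|\sim N$. We proceed in three steps.

The first step is a *rigidity estimate*, a lattice form of the Korn inequality of Garroni, Leoni and Ponsiglione [13]. For a square of sites $Q$, let $|\beta|(Q)$ be the sum of $|\beta|$ over bonds with both ends in $Q$. Let $\|\chi\|_Q$ be the norm over the faces adjacent to these bonds, and $\varphi_Q$ the mean of $\varphi$ on $Q$. Whenever $\nabla\varphi=\beta-\nabla^\perp\chi$ with $\beta$ real,

$$\|\varphi-\varphi_Q\|_Q\le C\big(|\beta|(Q)+\|\chi\|_Q\big). \tag{9}$$

We use the theorem of Bourgain and Brezis [14]. Any $\tilde f\in L^2$ of zero mean on a square $\Omega$ equals ${\rm div}\,Y$ for a continuous $Y$ vanishing on $\partial\Omega$, with $\|Y\|_\infty+\|\nabla Y\|_2\le C\|\tilde f\|_2$. By scaling, $C$ is independent of the size of $\Omega$.

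Obtain $\tilde f$ by spreading $f=\varphi-\varphi_Q$ over discs of radius $1/8$ around the sites of $Q$. Let $\Omega$ be the smallest square containing the discs, and extend $Y$ by zero. Let $F(e)$ be the flux of $Y$ through the segment joining the centroids of the two faces adjacent to $e$. Then $F$ is supported on the bonds of $Q$, its divergence is $f$, and $|F|\le C\|f\|$.

The circulation of $F$ around a face vanishes when $Y$ is constant. The trace and Poincaré inequalities therefore give $\|{\rm curl}\,F\|\le C\|\nabla Y\|_2\le C\|f\|$. Finally,
$$\|f\|^2=-(\nabla\varphi,F)=-(\beta,F)+(\chi,{\rm curl}\,F),$$
which proves (9). The whole torus is covered by cutting it open.

The second step *smooths $\theta$ on a scale adapted to the dislocations*. Let $\lambda$ be the least power of 2 above $J^5$. We construct $\theta_1$, depending only on $b$, such that

$$\|\nabla\theta_1\|_1\le\kappa N+CM/J,\qquad\|\theta-\theta_1\|^2\le C\lambda M. \tag{10}$$

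If $N\le\lambda$, take $\theta_1=0$ and apply (9) to the torus. Otherwise let $Q(x,k)$ be the square of sites within sup-distance $k$ of $x$. Let $d(x)$ be the least $k$ with $|b|(Q(x,k))>\lambda$, and set
$$r(x)=\max(1,d(x)/J),\qquad D_x=Q(x,\lceil4r(x)\rceil).$$

Since $d$ is 1-Lipschitz, $r$ is $1/J$-Lipschitz. It is thus constant on $D_x$ up to a factor $1+O(1/J)$, and $\sum_{x:\,y\in D_x}r(x)^{-2}\le C$ for every $y$.

Because $\sum_x|b|(Q(x,2^j))\le C4^jN$, at most $C4^jN/\lambda$ sites have $d\le2^j$. Summing over the dyadic ranges of $d$ gives $\sum_xr^{-2}\le CJ^3N/\lambda\le CN/J^2$. These two facts and the Cauchy–Schwarz inequality yield

$$\sum_x\frac{|b|(D_x)}{r(x)^2}\le CN,\qquad\sum_x\frac{\|\chi\|_{D_x}}{r(x)^2}\le\frac{C\sqrt N\|\chi\|}{J}\le\frac{CM}J. \tag{11}$$

Define $\theta_1(x)=\sum_z\rho_{r(x)}(z)\theta(x+z)$, where $\rho_r(z)\propto\prod_{i=1,2}(1-|z_i|/r)_+$ has unit sum. This kernel is Lipschitz in both $z$ and $r$, with constant $Cr^{-3}$. For a bond $e=(x,x')$,

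$$\nabla\theta_1(e)=\sum_z\rho_{r(x)}(z)\,[b-\nabla^\perp\chi](e+z)+\sum_z[\rho_{r(x')}-\rho_{r(x)}](z)\,\theta(x'+z). \tag{12}$$

On the square lattice we bound the three contributions separately.

- The last kernel has zero sum and size $Cr^{-3}/J$. By (9), the last term is at most $CJ^{-1}r^{-2}(|b|(D_x)+\|\chi\|_{D_x})$.
- The field $\nabla^\perp\chi$ is a difference of translates of $\chi$. Summation by parts bounds its contribution by $Cr^{-2}\|\chi\|_{D_x}$.
- The term in $b$, summed over bonds, is at most $(1+C/J)N$. Indeed $\sum_x\rho_{r(x)}(y-x)$ differs from $\sum_x\rho_{r(y)}(y-x)=1$ by $O(1/J)$.

With (11), this proves the first bound in (10) with $\kappa=1$. On the triangular lattice we use only that $\nabla\theta_1(e)$ is a zero-sum kernel of size $Cr^{-3}$ applied to $\theta$. Then (9) bounds it by $Cr^{-2}(|b|(D_x)+\|\chi\|_{D_x})$, and (11) gives the result with some absolute $\kappa$.

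For the second bound, note that $\theta_1(x)=\theta(x)$ where $r(x)=1$. Elsewhere,
$$|\theta(x)-\theta_1(x)|^2\le Cr(x)^{-2}\sum_{|y-x|<r(x)}|\theta(x)-\theta(y)|^2 .$$
Each such pair $x,y$ lies in $D_z$ for all sites $z$ within distance $r(x)$ of $x$, and there are at least $r(x)^2$ of these. They have $d(z)>J/2$, so $\lceil4r(z)\rceil<d(z)$ for large $J$, and $|b|(D_z)\le\lambda$. Summing over $z$ with $d(z)>J/2$ and using (9),
$$\|\theta-\theta_1\|^2\le C\sum_z\frac{\|\theta-\theta_{D_z}\|^2_{D_z}}{r(z)^2}\le C\sum_z\frac{\lambda|b|(D_z)+\|\chi\|^2_{D_z}}{r(z)^2}\le C\lambda M .$$
This proves (10).

The third step bounds the *remainder* $\varphi=\theta-\theta_1^\circ$ by an adaptive dyadic approximation, in the spirit of [15]. By (10), $\|\varphi\|^2\le C\lambda M$. Also $\nabla\varphi=\beta-\nabla^\perp\chi$, with $\beta=b-\nabla\theta_1$ and $\|\beta\|_1\le CM$.

Call a family $\mathcal T$ of dyadic squares of side at least 2 a tree if it is closed under taking parents. Its leaves, the maximal dyadic squares not in $\mathcal T$, partition the torus. Let $P_{\mathcal T}$ be the orthogonal projection on functions of zero mean that are constant on each leaf. It has rank $3|\mathcal T|$.

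There are at most $\binom{4n}{n}\le(4e)^n$ trees with $n$ squares. For each of them, ${\rm Prob}(\|P_{\mathcal T}\zeta\|>\sqrt{3n}+v)\le e^{-v^2/2}$. Taking $v^2=6n+2\ln L$, we find with high probability

$$\|P_{\mathcal T}\zeta\|^2\le C(|\mathcal T|+J)\quad\text{for all trees }\mathcal T. \tag{13}$$

For $\tau=1,2,4,\dots,\lambda$, let $\mathcal T_\tau$ consist of the dyadic squares with $|\beta|(Q)>\tau$, and let $P_\tau$ be its projection. These trees are nested. Each level contains at most $CM/\tau$ squares, and $P_\tau=0$ unless $\tau<CM$. Using (13), and applying (9) on each leaf, we get

$$\|P_\tau\zeta\|^2\le CJM/\tau,\qquad\|(1-P_\tau)\varphi\|^2\le C\tau M. \tag{14}$$

Now write
$$(\zeta,\varphi)=(\zeta,(1-P_1)\varphi)+\sum_{\tau<\lambda}(P_\tau\zeta,(P_\tau-P_{2\tau})\varphi)+(P_\lambda\zeta,\varphi).$$
The vector $(1-P_1)\varphi$ depends only on $b$, so (8) and (14) bound the first term by $CM\sqrt J$. Each of the other $O(\ln J)$ terms obeys the same bound, by (14) and $\|\varphi\|^2\le C\lambda M$. Thus $|(\zeta,\varphi)|\le CM\sqrt J\ln J$. Applying (6) to $\theta_1$, with (10) and $I_L\le CJ^{3/4}$, completes the proof of (7).

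We can now finish (a). With high probability $\kappa\sqrt\delta\,I_L\le(1-7\epsilon/8)E_c$. The hypothesis also gives $\sqrt\delta\le CE_cJ^{-3/4}$. For large $L$, the last term of (7) therefore contributes at most $\frac\epsilon8E_cN+\frac K4\|\chi\|^2$ to $(A,\theta)$. Applying (8) to the random stress,
$$|(B,\chi)|\le\tfrac K4\|\chi\|^2+C\sigma KJN\le\tfrac K4\|\chi\|^2+\tfrac\epsilon4E_cN$$
if $c_0$ is small. Inserting these bounds in (2) gives $H\ge\frac\epsilon2E_cN$. The thermal weight of all $b\ne0$ is then at most $\sum_{N\ge1}(6L^2e^{-\epsilon E_c/2T})^N=O(1/L)$. ∎

Thus the ground state acquires dislocations at a size $\xi$ with $\ln\xi\sim t^{4/3}$. On the square lattice the threshold is $s_\xi=t(1+o(1))$ as $t\to\infty$, whatever the fixed ratio $K/E_c$.

We now *include pinning* and drop the restrictions on $T$ and $\sigma$. After integration over the phonons, pinning adds a term $U[b]$ to (2). The only property we need is

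$$U[b+\nabla n]=U[b]\quad\text{for every integer-valued }n. \tag{15}$$

It expresses the fact that a grain can be produced by slip alone.

To check it, take the lattice defect model of a square crystal [16]. The displacements $u_1$ and $u_2$, defined modulo 1, live on vertical and horizontal bonds respectively. The distortion is $w_{ij}=\partial_ju_i-p_{ij}$ with integer slips $p_{ij}$, and $b_i=\partial_2w_{i1}-\partial_1w_{i2}$. The elastic energy and random stress involve the symmetric part of $w$. The torque $A^\circ$ couples to $\omega=(w_{21}-w_{12})/2$. The pinning energy may be any bounded function of $u$, such as a random phase cosine of strength $\sqrt g$.

Consider the change $p_{12}\to p_{12}+n$, $p_{21}\to p_{21}-n$ at fixed $u$, counting configurations modulo constant $n$. It leaves the strain and the pinning energy unchanged, and sends $\omega\to\omega+n$ and $b\to b+\nabla n$. The free energy at fixed $b$ thus changes by exactly the same amount as (2), which is (15). Moreover $\nabla\omega-b$ consists of first derivatives of the strain. Hence $\omega^\circ$ and $\theta$ differ in norm by at most a constant times the strain.

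**Theorem 2.** *On either lattice, let $U$ obey (15), with $H+U$ growing quadratically in $b$. It may depend on all the disorder. Let $\Theta=\langle\theta\rangle$ be the thermal average, or any ground state at $T=0$. For $v\ge\max(1,t)$ put $\xi_v=\exp(Cv^{4/3})$. If $L\ge\xi_v$, then with probability at least $1-e^{-v^2}$,*

$$\Big(L^{-2}\sum_x\Theta(x)^2\Big)^{1/2}\ge\frac L{\xi_v}, \tag{16}$$

*simultaneously for all $T$, $K$, $\sigma$ and $U$.*

To prove this, observe that the shift $b\to b+\nabla1_S$ is a bijection of configurations. By (1) and (15) it changes the energy by
$$\Delta H=E_c|\partial S|+2E_c(\nabla\theta,\nabla1_S)-(A,1_S^\circ).$$
Therefore $\langle e^{-\Delta H/T}\rangle=1$, and $\langle\Delta H\rangle\ge0$ by Jensen's inequality. At $T=0$ the same follows from minimality. The layer decomposition extends this from indicators to all real $f$. In every sample,

$$(A,f^\circ)\le E_c\|\nabla f\|_1+2E_c(\nabla\Theta,\nabla f). \tag{17}$$

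We test (17) on a coarse grain. By (5) we can choose a power of two $m$ with $s_m\ge C_1v$ and $\ln m\le Cv^{4/3}$, where $C_1$ is a large constant fixed below. We take $\xi_v\ge4m^2$.

Cut the torus into $m^2$ blocks of side $R=L/m$, and call the central square of side $R/2$ in each block its core. The sums of $A$ over the cores, divided by $R\sqrt\delta/2$, form a unit white noise on $\mathbb Z_m^2$. Let $S'$ maximise (4) for this noise, let $S$ be the corresponding union of blocks, and set $f=\rho_{R/4}*1_S$.

On the cores $f=1_S$, so they contribute $\frac12R\sqrt\delta\,I_m|\partial S'|$ to $(A,f^\circ)$. Given the values of $A$ on the cores, the remaining contribution is a centred Gaussian. Its variance is at most $\delta\|1_S^\circ\|^2\le C\delta R^2|\partial S'|^2$, by the isoperimetric inequality. Hence, outside an event of probability $3e^{-cs_m^2}\le e^{-v^2}$,

$$(A,f^\circ)\ge\tfrac14R\sqrt\delta\,s_m|\partial S'|\ge\tfrac14C_1E_cR|\partial S'| . \tag{18}$$

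On the other hand $\|\nabla f\|_1\le CR|\partial S'|$. For $C_1$ large enough, (17) and (18) force

$$(\langle b\rangle,\nabla f)=(\Theta,-\Delta f)\ge\tfrac1{16}C_1R|\partial S'| . \tag{19}$$

The Laplacian $\Delta f$ is bounded by $CR^{-2}$ and is supported on at most $CR^2|\partial S'|$ sites. Thus $\|\Delta f\|\le C|\partial S'|/R$. For $C_1$ large, (19) gives $\|\Theta\|\ge R^2$, that is, $\|\Theta\|/L\ge L/m^2$. This is (16). ∎

Equation (19) also shows that the dislocations are unbound. The field $\nabla f$ is of size $1/R$ and smooth on the scale $R$. Smooth averages of the Burgers vector density over some macroscopic blocks are therefore at least of order one.

The large scale state can be described further. Let $\phi=(-2E_c\Delta)^{-1}A^\circ$ be the bond angle of a continuum hexatic in the same random field. Taking $f=\phi-\Theta$ in (17) gives $\|\nabla f\|^2\le\frac12\|\nabla f\|_1$. The mean square of $\nabla\Theta-\nabla\phi$ per bond is thus at most $1/4$. On the square lattice, at fixed $t$, it follows that

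$$L^{-2}\,\overline{\|\nabla\Theta\|^2}=\frac{\ln L}{8\pi t^2}+O(\sqrt{\ln L}). \tag{20}$$

For $K=\infty$ this order of growth was found in [10]. The leading term in (20) contains neither $T$, $K$, $\sigma$ nor $g$. It is the same on both sides of the predicted melting line.

These results change the phase diagram of [4] in two ways. At $g=0$, a solid can survive only on the plane $\delta=0$, the case studied in [2,3]. At $g>0$, the size of a solid region is at most $\exp[C(1+t)^{4/3}]$, uniformly in the pinning. The RG expression for $\xi_d$, which diverges as $g\to0$, can therefore hold only while $\ln R_c\lesssim t^{4/3}$. By Theorem 1, the exponent $4/3$ in this uniform bound cannot be lowered. For films on smooth substrates, we expect disorder to produce walls between slightly misoriented grains rather than isolated dislocations. Vortex polycrystals have been discussed by scaling arguments in [17].

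To conclude, a random torque of any strength destroys the two dimensional solid, with or without pinning, through grain boundaries. Several points are not settled here. The matching stability bound is proved only at $g=0$, for $T$ and $\sigma K$ below a constant times $E_c/\ln L$. Property (15) has been derived from a microscopic pinning model only for the square lattice, and nothing is claimed when the bare $\delta$ vanishes. Finally, we have used the linear torque of [4]. The grain energy (3) compares just two orientations and keeps its form for a torque periodic in $\theta$, but the state reached at large angles would then differ from (20) and is expected to be a liquid [18].

---

[1] J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973); D. R. Nelson and B. I. Halperin, Phys. Rev. B **19**, 2457 (1979); A. P. Young, *ibid.* **19**, 1855 (1979).

[2] D. R. Nelson, Phys. Rev. B **27**, 2902 (1983).

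[3] M.-C. Cha and H. A. Fertig, Phys. Rev. Lett. **74**, 4867 (1995); P. Stahl, cond-mat/9710344.

[4] D. Carpentier and P. Le Doussal, Phys. Rev. Lett. **81**, 1881 (1998), cond-mat/9712227.

[5] D. Carpentier and P. Le Doussal, arXiv:0707.2667.

[6] P. Le Doussal and T. Giamarchi, Physica C **331**, 233 (2000).

[7] C. Zeng, P. L. Leath and D. S. Fisher, Phys. Rev. Lett. **82**, 1935 (1999); A. A. Middleton, cond-mat/9807374.

[8] Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975); K. Binder, Z. Phys. B **50**, 343 (1983); M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[9] J. Ding and M. Wirth, arXiv:2011.08768, Theorem 1.6, Proposition 2.2 and the discussion following it.

[10] P. Dario, M. Harel and R. Peled, *Random-field random surfaces*, arXiv:2101.02199. That work uses zero boundary conditions and allows non-Gaussian fields.

[11] T. Leighton and P. Shor, Combinatorica **9**, 161 (1989); M. Talagrand, *Upper and Lower Bounds for Stochastic Processes* (Springer, 2014). For sharper asymptotics of a continuum analogue of (4), see X. Cheng, F. Otto and M. Palmieri, arXiv:2609.08726.

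[12] The isoperimetric inequality gives $\|1_S^\circ\|\le C|\partial S|$. Hence $I_L$ is $C$-Lipschitz in $\zeta$, and Gaussian concentration gives the tail bound in (5). Complementation reverses the sign of the numerator in (4), so we may take absolute values and restrict to $|S|\le L^2/2$. Then $|S|\le CL|\partial S|$, and subtracting the mean changes the expected maximum by $O(1)$. Any row or column contains at most $|S|/L+|\partial S|$ sites of $S$, so cutting the torus open changes $|\partial S|$ by a bounded factor. Diagonal bonds change it by at most a factor 2. A disconnected set does no better than its best component. The lower bound follows by restricting to a box of side $L/2$.

[13] A. Garroni, G. Leoni and M. Ponsiglione, J. Eur. Math. Soc. **12**, 1231 (2010).

[14] J. Bourgain and H. Brezis, J. Amer. Math. Soc. **16**, 393 (2003).

[15] A. Cohen, R. DeVore, P. Petrushev and H. Xu, Amer. J. Math. **121**, 587 (1999).

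[16] H. Kleinert, *Gauge Fields in Condensed Matter*, Vol. II (World Scientific, 1989); see also M. P. Ariza and M. Ortiz, Arch. Ration. Mech. Anal. **178**, 149 (2005).

[17] P. Moretti, M.-C. Miguel, M. Zaiser and S. Zapperi, Phys. Rev. Lett. **92**, 257004 (2004).

[18] J. Toner, Phys. Rev. Lett. **66**, 2523 (1991); C. Carraro and D. R. Nelson, Phys. Rev. E **56**, 797 (1997).
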